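\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar{\partial}}
\newcommand{\e}{\epsilon}
\newcommand{\ka}{K\"{a}hler}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[K\"{a}hler-Ricci flow]{A short proof of the Ge-Lin-Shen theorem on the K\"{a}hler-Ricci flow on pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge, Lin and Shen showed that the \ka-Ricci flow from an incomplete metric on a strictly pseudoconvex domain, or on a manifold with a suitable complete background metric, exists for all time, is instantaneously complete, and converges after normalization to the \ka-Einstein metric. We derive both results from one weighted estimate for the metric. The same estimate gives smoothness up to the initial time.
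\end{abstract}

\maketitle

\section{Introduction}

Giesen and Topping \cite{GT} proved that every smooth metric on a surface, complete or not, is the initial value of a Ricci flow which is complete at all positive times. If the conformal type is hyperbolic, the normalized flow tends to the Poincar\'{e} metric. In higher dimensions one asks the same of the \ka-Ricci flow
\begin{equation}\label{eq:krf}
\frac{\partial}{\partial t}\omega=-\Ric(\omega),\qquad \omega(0)=\omega_{0}.
\end{equation}
For $\mu>0$, the normalized flow $\partial_{s}\tilde\omega=-\Ric(\tilde\omega)-\mu\tilde\omega$ is obtained from it by
\begin{equation}\label{eq:normal}
\tilde\omega(s)=\frac{\omega(t)}{1+\mu t},\qquad 1+\mu t=e^{\mu s}.
\end{equation}

Bounded pseudoconvex domains are a natural setting for this question, since they carry complete \ka-Einstein metrics of negative Ricci curvature by the work of Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}. Chau \cite{Chau} and Lott-Zhang \cite{LZ} obtained such metrics as limits of the normalized flow when the initial metric is complete and has bounded curvature. Incomplete initial metrics were treated by Ge, Lin and Shen \cite{GLS}.

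In this paper we give a short proof of their two main theorems. We say that a tensor is \emph{bounded to all orders} with respect to a metric if the tensor and each of its covariant derivatives have bounded norm. The first theorem concerns a bounded strictly pseudoconvex domain $\Omega=\{\varphi<0\}\subset\mathbb{C}^{n}$, where the defining function $\varphi$ is smooth and strictly plurisubharmonic near $\overline\Omega$. We write $\bar\omega=-\ddb\log(-\varphi)$.

\begin{theorem}\label{thm1}
Let $\omega_{0}$ be a possibly incomplete \ka\ metric on $\Omega$ which is bounded to all orders with respect to $\ddb\varphi$, or merely with respect to $\bar\omega$. Then \eqref{eq:krf} has a smooth solution on $\Omega\times[0,\infty)$ which is complete for every $t>0$. The normalized flow \eqref{eq:normal} converges to the complete \ka-Einstein metric with Einstein constant $-\mu$, uniformly on $\Omega$ together with all $\bar\omega$-covariant derivatives.
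\end{theorem}

In the second theorem an abstract background metric takes the place of $\bar\omega$.

\begin{theorem}\label{thm2}
Let $(M,\omega_{M})$ be a complete noncompact \ka\ manifold whose curvature is bounded to all orders, with $\Ric(\omega_{M})\leq-C_{0}\omega_{M}$ for some $C_{0}>0$. Let $\omega_{0}$ be a possibly incomplete \ka\ metric which is bounded to all orders with respect to $\omega_{M}$. Then the conclusions of Theorem \ref{thm1} hold with $(M,\omega_{M})$ in place of $(\Omega,\bar\omega)$.
\end{theorem}

The proof in \cite{GLS} bounds the potential from both sides, then its time derivative from both sides, and then the metric. This is done once for \eqref{eq:krf} and again for the normalized flow, and the initial value is attained at the level of potentials. Huang-Lee-Tam \cite{HLT} extended the scheme to Hermitian and degenerate data, and showed by a further argument that the flow is smooth up to $t=0$. Chau-Lee \cite{CL} removed the bounds on the derivatives of $\omega_{0}$, using local estimates and the Chern-Ricci flow. Recently Ganguly \cite{Ga} constructed complete flows from positive currents on Stein domains. These later results are more general than the theorems above, and our aim here is only economy.

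As in \cite{CLS,GLS}, we start the flow from $\omega_{0}+\e\theta$, where $\theta$ is a complete background metric. We then compare the solution with $\sigma\theta$, where
\[
\sigma=t+\e+\eta^{2}
\]
and $\eta$ is a small cutoff function. If $u$ is the potential and $L$ is the logarithm of either trace of the pair $(\omega,\sigma\theta)$, we show that
\[
tL-A(u-nt\log\sigma)-Bt
\]
is a subsolution of the heat equation for suitable constants $A$ and $B$. The three terms of $\sigma$ have three uses. The term $\e$ continues each approximate flow for all time. The term $\eta^{2}$ gives smoothness up to $t=0$. The term $t$ gives completeness, and also the uniform bound on $\omega(t)/t$ from which convergence follows by a linear argument. Thus we need no preliminary estimate of $\dot u$, no lower bound for $u$, no separate argument at $t=0$, and no second round of nonlinear estimates for the normalized flow. Nor do we assume that the \ka-Einstein metric exists.

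The test function has several predecessors. The combination $t\log\tr\omega-Au$ comes from the smoothing estimates of Song-Tian \cite{ST} and Guedj-Zeriahi \cite{GZ}, and localizing a Laplacian estimate by a barrier goes back to Tsuji \cite{Ts}. The closest computation we know is in the proof of \cite[Theorem 2.1]{CL}, where a term $nt\log t$ also appears and the volume ratio is absorbed by the trace. What we add is the weight $\sigma$, used for both traces at once. The convergence argument is a variant of those of Cao \cite{Cao} and Tian-Zhang \cite{TZ}.

\section{The maximum principle and a two-sided Schwarz lemma}

In this section $(M^{n},\theta)$ is a complete noncompact \ka\ manifold whose curvature is bounded to all orders. We write $\Delta_{\beta}=\tr_{\beta}\ddb$ for a \ka\ metric $\beta$, and $\Box=\partial_{t}-\Delta_{\omega(t)}$ along a flow. Let $\mathbb{B}\subset\mathbb{C}^{n}$ be the unit ball and $\omega_{E}$ the Euclidean metric. We will use the following classical facts.

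\begin{itemize}
\item[(F1)] (Shi \cite{Sh1,Sh2}; see \cite[Theorem 2.1]{CLT}.) From a complete \ka\ metric of bounded curvature there is a \ka-Ricci flow on some interval $[0,T)$ which, on each compact subinterval, has bounded curvature and is uniformly equivalent to the initial metric. If $T$ is maximal and finite, the curvature is unbounded as $t\to T$.

\item[(F2)] (\cite{Sh2,Tam}.) There is a smooth proper function $\gamma:M\to[0,\infty)$ with $\ddb\gamma\leq\theta$.

\item[(F3)] (\cite{TY,WY}.) There are local biholomorphisms $\psi_{x}:\mathbb{B}\to M$ with $\psi_{x}(0)=x$ such that $\psi_{x}^{*}\theta$ is equivalent to $\omega_{E}$ and bounded in every $C^{k}(\mathbb{B})$, uniformly in $x\in M$. Hence covariant derivatives can be estimated by ordinary derivatives in these charts, and conversely.

\item[(F4)] (Evans-Krylov theory, or \cite[Corollary 1.2]{SW}.) Suppose that a \ka-Ricci flow satisfies $N^{-1}\omega_{E}\leq\omega\leq N\omega_{E}$ on $\mathbb{B}\times[0,T]$, and let $\tau>0$. Then each space-time derivative of $\omega$ is bounded on $\frac12\mathbb{B}\times[\tau,T]$ in terms of its order, $n$, $N$, $\tau$ and an upper bound for $T$. One may take $\tau=0$ if the bound may also depend on the $C^{k}(\mathbb{B})$ norms of $\omega(0)$.

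\item[(F5)] (Schauder estimates \cite[Chapter 8]{Kr}.) Suppose that $(\partial_{s}-\Delta_{\beta(s)})v=h$ on $\mathbb{B}\times[\frac12,1]$, where $\beta$ is uniformly equivalent to $\omega_{E}$ and $\beta,h$ are bounded in every $C^{k}$. Then $|\partial^{k}v(0,1)|\leq C_{k}(1+\sup|v|)$, with $C_{k}$ depending only on $n$, $k$ and these bounds.
\end{itemize}

The two lemmas below are also well known, and we include their proofs.

\begin{lemma}\label{lem-max}
Let $\beta(t)$, $t\in[t_{0},T]$, be \ka\ metrics with $\beta(t)\geq a\theta$ for a constant $a>0$. Suppose that $F$ is smooth and bounded above on $M\times[t_{0},T]$, that $F(\cdot,t_{0})\leq0$, and that $(\partial_{t}-\Delta_{\beta})F\leq0$. Then $F\leq0$.
\end{lemma}

\begin{proof}
For $\delta>0$ the function $F_{\delta}=F-\delta\gamma-\delta(1+n/a)(t-t_{0})$ attains its maximum. Since $\Delta_{\beta}\gamma\leq n/a$, we have $(\partial_{t}-\Delta_{\beta})F_{\delta}\leq-\delta$, so the maximum occurs at $t=t_{0}$. Hence $F_{\delta}\leq0$, and we let $\delta\to0$.
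\end{proof}

The parabolic Aubin-Yau and Chern-Lu inequalities are instances of one Bochner formula.

\begin{lemma}\label{lem-schwarz}
There is a constant $K\geq0$, depending only on $n$ and the curvature bound of $\theta$, such that along any \ka-Ricci flow
\[
\Box\log\tr_{\theta}\omega\leq K\tr_{\omega}\theta,\qquad
\Box\log\tr_{\omega}\theta\leq K\tr_{\omega}\theta.
\]
\end{lemma}

\begin{proof}
Give $(T^{1,0}M)^{*}\otimes T^{1,0}M$ the metric induced by $\omega$ on one factor and by $\theta$ on the other. The identity $I$ is a holomorphic section, and $|I|^{2}$ equals $\tr_{\theta}\omega$ or $\tr_{\omega}\theta$ according to the choice. The Bochner formula reads
\[
\Delta_{\omega}|I|^{2}=|\nabla I|^{2}-\langle S_{\omega}I,I\rangle-\langle S_{\theta}I,I\rangle,
\]
where $S_{\omega}$ and $S_{\theta}$ are the $\omega$-traces of the Chern curvatures of the two factors. Since $\omega$ is \ka, $S_{\omega}$ is the action of $\Ric(\omega)$ on its factor, so the flow equation gives $\partial_{t}|I|^{2}=-\langle S_{\omega}I,I\rangle$. Also $|S_{\theta}|\leq K\tr_{\omega}\theta$. Therefore
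\[
\Box\log|I|^{2}\leq K\tr_{\omega}\theta-\frac{|\nabla I|^{2}}{|I|^{2}}+\frac{\big|\partial|I|^{2}\big|^{2}}{|I|^{4}}\leq K\tr_{\omega}\theta,
\]
by $\partial|I|^{2}=\langle\nabla I,I\rangle$ and the Cauchy-Schwarz inequality.
\end{proof}

\section{\ka-Ricci flow on strictly pseudoconvex domains}\label{sec-domain}

In this section we prove Theorem \ref{thm1}. Put $M=\Omega$ and $\theta=(n+1)\bar\omega$. The proof uses only three properties of these data:
\begin{itemize}
\item[(a)] $\theta$ is complete and its curvature is bounded to all orders;
\item[(b)] $\Ric(\theta)=-\theta-\ddb f$ for a smooth function $f$ with $m:=\sup|f|<\infty$;
\item[(c)] $\omega_{0}$ is bounded to all orders with respect to $\theta$.
\end{itemize}
Property (a) is due to Cheng and Yau \cite[\S1]{CY}. For (b), note that
\[
\det(\bar g_{i\bar j})=(-\varphi)^{-n-1}e^{f},\qquad
e^{f}:=\det(\varphi_{i\bar j})\,\big(\varphi^{k\bar l}\varphi_{k}\varphi_{\bar l}-\varphi\big),
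\]
where $\bar g$ is the metric tensor of $\bar\omega$, and that $e^{f}$ is smooth and positive on $\overline\Omega$. For (c), suppose that $\omega_{0}$ is bounded to all orders with respect to $\ddb\varphi$, so that its Euclidean coefficients are bounded with all their derivatives. The charts $\psi_{x}$ take values in the bounded set $\Omega$. By the Cauchy estimates, $\psi_{x}^{*}\omega_{0}$ is then bounded in every $C^{k}(\frac12\mathbb{B})$ uniformly in $x$, which is (c).

Fix $c$ with $\omega_{0}+\theta\leq c\theta$, and put $A=K+1$. For a real function $\eta\in C_{c}^{\infty}(M)$ let $\sigma=t+\e+\eta^{2}$. We call $\eta$ \emph{admissible} if, for all $t\geq0$ and $0<\e\leq1$,
\begin{equation}\label{eq:adm}
\eta^{2}\theta\leq\frac{\omega_{0}}{2},\qquad
\pm\,t\ddb\log\sigma\leq\frac{\omega_{0}}{2(nA+1)}.
\end{equation}
The function $\eta=0$ is admissible. Moreover, every $\eta$ becomes admissible after multiplication by a small positive constant. Indeed,
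\[
t\ddb\log\sigma=\frac{t}{\sigma}\,\ddb(\eta^{2})-\frac{4t\eta^{2}}{\sigma^{2}}\,\sqrt{-1}\,\partial\eta\wedge\bar\partial\eta,
\]
both coefficients $t/\sigma$ and $4t\eta^{2}/\sigma^{2}$ lie in $[0,1]$, and $\omega_{0}$ is positive on the compact support of $\eta$.

Now we can state the main estimate.

\begin{proposition}\label{prop-main}
Let $0<\e\leq1$, and let $\omega(t)$ be a \ka-Ricci flow with $\omega(0)=\omega_{0}+\e\theta$ which is uniformly equivalent to $\theta$ on $M\times[0,T]$. Then for every admissible $\eta$,
\begin{equation}\label{eq:main}
\Lambda^{-1}\sigma\theta\leq\omega\leq\Lambda\sigma\theta,\qquad
\Lambda=C\Big(\frac{c+t}{\sigma}\Big)^{nA},
\end{equation}
where $C$ depends only on $n$, $K$ and $m$.
\end{proposition}

\begin{proof}
Set
\[
u=\int_{0}^{t}\Big(\log\frac{\omega(s)^{n}}{\theta^{n}}+f\Big)ds,\qquad
\alpha=\omega_{0}+(t+\e)\theta.
\]
By (b) we have $\partial_{t}(\omega-\ddb u)=\theta$, so $\omega=\alpha+\ddb u$. Since $\omega$ is uniformly equivalent to $\theta$ and $\sigma\geq\e$, the functions to which we apply Lemma \ref{lem-max} are bounded.

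First we bound $u$ from above. Let $\beta=(c+t)\theta$, so that $\alpha\leq\beta$. From $\log x\leq x-1$ we get
\[
\dot u-f-n\log(c+t)=\log\frac{\omega^{n}}{\beta^{n}}\leq\tr_{\beta}\omega-n\leq\Delta_{\beta}u.
\]
Thus Lemma \ref{lem-max} applies to $u-nt\log(c+t)-mt$. For $w:=u-nt\log\sigma$ it gives
\begin{equation}\label{eq:upper}
w\leq nt\log\frac{c+t}{\sigma}+mt.
\end{equation}

Next let $\lambda_{1},\dots,\lambda_{n}$ be the eigenvalues of $\omega$ with respect to $\sigma\theta$, and let $L$ be either of the functions
\[
\log\sum_{i}\lambda_{i}=\log\tr_{\theta}\omega-\log\sigma,\qquad
\log\sum_{i}\lambda_{i}^{-1}=\log\tr_{\omega}\theta+\log\sigma.
\]
By Lemma \ref{lem-schwarz} and the identity $\Delta_{\omega}u=n-\tr_{\omega}\alpha$,
\begin{align*}
\Box(tL)&\leq L+Kt\tr_{\omega}\theta+t\,|\Box\log\sigma|,\\
\Box w&=\sum_{i}\log\lambda_{i}+f-n+\tr_{\omega}\alpha-nt\,\Box\log\sigma.
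\end{align*}
The two conditions in \eqref{eq:adm}, with $A=K+1$, give
\[
(nA+1)\,t\,|\Box\log\sigma|\leq nA+1+\tfrac12\tr_{\omega}\omega_{0},\qquad
A\alpha-Kt\theta-\tfrac12\omega_{0}\geq\sigma\theta.
\]
Finally, $\tr_{\omega}(\sigma\theta)=\sum_{i}\lambda_{i}^{-1}$, and $L\leq\log n+\sum_{i}|\log\lambda_{i}|$ for both choices of $L$. Combining these, we obtain
\[
\Box(tL-Aw)\leq C_{1}+\sum_{i}\Big(|\log\lambda_{i}|-A\log\lambda_{i}-\frac{1}{\lambda_{i}}\Big),
\]
with $C_{1}=\log n+nA+1+A(m+n)$. A summand is negative if $\lambda_{i}\geq1$. Otherwise it equals $(A+1)\log x-x$ with $x=1/\lambda_{i}$, which is at most $(A+1)\log(A+1)$. Hence $\Box(tL-Aw)\leq B$ for a constant $B=B(n,K,m)$.

The function $tL-Aw-Bt$ vanishes at $t=0$, so it is nonpositive by Lemma \ref{lem-max}. Dividing by $t$ and using \eqref{eq:upper}, we find
\[
L\leq nA\log\frac{c+t}{\sigma}+Am+B
\]
for $t>0$, and by continuity also for $t=0$. The two choices of $L$ give the two inequalities in \eqref{eq:main}.
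\end{proof}

The first part of Theorem \ref{thm1} follows by using each term of $\sigma$ in turn.

\begin{proposition}\label{prop-exist}
The flow \eqref{eq:krf} has a smooth solution on $M\times[0,\infty)$ which satisfies
\begin{equation}\label{eq:limit}
C^{-1}\Big(1+\frac{c}{t}\Big)^{-nA}\theta\leq\frac{\omega(t)}{t}\leq C\Big(1+\frac{c}{t}\Big)^{nA}\theta\qquad\text{for all }t>0.
\end{equation}
In particular $\omega(t)$ is complete for every $t>0$.
\end{proposition}

\begin{proof}
By (a) and (c), the metric $\omega_{0}+\e\theta$ is equivalent to $\theta$ and has bounded curvature. Let $\omega_{\e}(t)$, $t\in[0,T)$, be the maximal flow from it given by (F1), and suppose that $T<\infty$. Taking $\eta=0$ in \eqref{eq:main} and using $\sigma\geq\e$, we see that $\omega_{\e}$ is uniformly equivalent to $\theta$ on $M\times[0,T)$. By (F3) and (F4) its curvature stays bounded as $t\to T$, a contradiction. So $T=\infty$.

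Given a relatively compact coordinate ball $U\subset M$, choose an admissible $\eta$ with no zero on $\overline U$. There $\sigma\geq\min_{\overline U}\eta^{2}>0$. Hence, for each finite $T$, \eqref{eq:main} bounds $\omega_{\e}$ from above and below on $U\times[0,T]$ independently of $\e$. The initial metrics are bounded in every $C^{k}(U)$, so (F4) applies with $\tau=0$. By the Arzel\`{a}-Ascoli theorem, there is a sequence $\e\to0$ along which $\omega_{\e}$ converges in $C^{\infty}_{loc}(M\times[0,\infty))$ to a solution of \eqref{eq:krf}.

Letting $\e\to0$ in \eqref{eq:main} with $\eta=0$ gives \eqref{eq:limit}.
\end{proof}

We turn to the second part of Theorem \ref{thm1}. From here on, $C^{k}$ norms are taken over all of $M$ with respect to $\theta$.

\begin{proposition}\label{prop-conv}
There is a complete \ka\ metric $\omega_{\infty}$ with $\Ric(\omega_{\infty})=-\omega_{\infty}$ such that, for every $k$ and all $t\geq2$,
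\[
\Big\|\frac{\omega(t)}{t}-\omega_{\infty}\Big\|_{C^{k}}\leq C_{k}\frac{\log t}{t}.
\]
\end{proposition}

\begin{proof}
For $r\geq1$, the metrics $\omega^{r}(s)=\omega(rs)/r$ with $s\in[\frac14,1]$ form a \ka-Ricci flow. By \eqref{eq:limit} they are equivalent to $\theta$ uniformly in $r$ and $s$. By (F3) and (F4), all their space-time derivatives are bounded for $s\in[\frac12,1]$, uniformly in $r$.

Let $R=\tr_{\omega}\Ric(\omega)$, and for $t\geq1$ define
\[
\chi=\Ric(\omega(1))+\omega(1),\qquad P=\int_{1}^{t}\big(sR(s)+n\big)\,ds.
\]
By the bounds just obtained, $\chi$ is bounded to all orders and $P$ is bounded on finite time intervals. Since $\partial_{t}\Ric(\omega)=\ddb R$, we have $\partial_{t}(t\Ric(\omega)+\omega)=t\ddb R$. Hence
\begin{equation}\label{eq:P}
t\Ric(\omega)+\omega=\chi+\ddb P.
\end{equation}
The $\omega$-trace of the left side is $tR+n=\dot P$, so $\Box P=\tr_{\omega}\chi$. By \eqref{eq:limit} we have $|\tr_{\omega}\chi|\leq C'/t$. Lemma \ref{lem-max}, applied to $\pm P-C'\log t$, gives $|P|\leq C'\log t$.

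For $r\geq2$, the function $v(s)=P(rs)$ satisfies $(\partial_{s}-\Delta_{\omega^{r}})v=\tr_{\omega^{r}}\chi$ for $s\in[\frac12,1]$. Applying (F5) in the charts $\psi_{x}$, we get $\|P(r)\|_{C^{k}}\leq C_{k}\log r$. It now follows from \eqref{eq:P} that, in every $C^{k}$,
\[
-t\,\frac{\partial}{\partial t}\Big(\frac{\omega}{t}\Big)=\Ric\Big(\frac{\omega}{t}\Big)+\frac{\omega}{t}=\frac{\chi+\ddb P}{t}=O\Big(\frac{\log t}{t}\Big).
\]
Dividing by $t$ and integrating, we see that $\omega(t)/t$ converges at the stated rate to a closed form $\omega_{\infty}$. By \eqref{eq:limit} this form is equivalent to $\theta$, so it is a complete \ka\ metric. The same display gives $\Ric(\omega_{\infty})=-\omega_{\infty}$.
\end{proof}

By \eqref{eq:normal}, the normalized flow converges in every $C^{k}$ to $\omega_{\infty}/\mu$, which has Einstein constant $-\mu$. A complete \ka-Einstein metric with a given negative Einstein constant is unique \cite[Proposition 5.5]{CY}, so the limit is the metric of Cheng and Yau. This proves Theorem \ref{thm1}.

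\section{\ka-Ricci flow on manifolds with a complete background metric}

To prove Theorem \ref{thm2} it is enough to find a metric $\theta$ with the properties (a), (b) and (c) of Section \ref{sec-domain}. Take
\[
\theta=-\Ric(\omega_{M}),\qquad f=\log\frac{\theta^{n}}{\omega_{M}^{n}}.
\]
The form $\theta$ is closed, satisfies $\theta\geq C_{0}\omega_{M}$, and is bounded to all orders with respect to $\omega_{M}$. So it is a complete \ka\ metric, and the charts (F3) for $\omega_{M}$ also serve for $\theta$. Hence the curvature of $\theta$ is bounded to all orders, and the two metrics define equivalent $C^{k}$ norms. This gives (a) and (c). The function $f$ is bounded, and
\[
\Ric(\theta)=\Ric(\omega_{M})-\ddb f=-\theta-\ddb f,
\]
which is (b). Propositions \ref{prop-exist} and \ref{prop-conv} now apply, and Theorem \ref{thm2} follows.

\section{Further discussions}

The positivity of $\omega_{0}$ was used only on the support of $\eta$. If $\omega_{0}$ is merely a closed semipositive form satisfying (c), the same argument gives a flow which is smooth for $t>0$, satisfies \eqref{eq:limit}, and is smooth up to $t=0$ on the open set $\{\omega_{0}>0\}$. For this background geometry it recovers \cite[Theorem 1.2]{HLT}.

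The global bounds on the derivatives of $\omega_{0}$ were used only to start the approximate flows, and they do not enter \eqref{eq:main}. If these flows are started by \cite[Theorem 1.1]{CL} instead of Shi's theorem, the rest of the proof needs only $\omega_{0}\leq c\theta$, in agreement with \cite[Theorem 1.4]{CL}.

Finally, Ge, Lin and Shen asked in what sense their flow is unique. Huang and Peng \cite[Theorem 1.1]{HP} recently proved uniqueness among smooth instantaneously complete solutions, under hypotheses which follow from (a), (b) and (c). We did not use this result. It shows that the whole family $\omega_{\e}$ converges as $\e\to0$, and that \eqref{eq:limit} and Proposition \ref{prop-conv} hold for any such solution starting from $\omega_{0}$.

\end{document}
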